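\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title{The optimal radius for absolutely continuous spectrum\\ in Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordenave proved that the adjacency operator of a Galton-Watson tree has absolutely continuous spectrum when the offspring distribution is within an unspecified Wasserstein distance of the Dirac mass at $q\ge2$. We show that the best possible radius is
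$q-(4-2\sqrt2+o(1))\sqrt q/\log q$, and that it is at least $q-\sqrt q$ for every $q$. This follows from the solution of an extremal problem. If the number of children $N$ satisfies $\dE[N\IND_{N\le k}]\ge(1+\veps)\sqrt k/\log k$ for a single large $k$, then there is absolutely continuous spectrum, whatever the shape of the distribution. The statement is false with $1-\veps$ in place of $1+\veps$.
\end{abstract}

\section{Introduction}

Quantum percolation was introduced by de Gennes, Lafore and Millot \cite{dGLM} in the wake of Anderson's work on localization \cite{And}. It asks whether the adjacency operator of an infinite random graph has absolutely continuous spectrum. On trees, the positive answers descend from Klein's theorem \cite{Klein} and are perturbative. Keller \cite{Keller} treated nearly regular Galton-Watson trees without leaves. Bordenave \cite[Theorem 1]{Bor} allowed leaves by adapting the method of Aizenman, Sims and Warzel \cite{ASW}. His proof uses compactness and does not say how close to regular the tree must be. Arras and Bordenave \cite{AB} then gave a quantitative criterion, which requires the number of children to be concentrated around its mean. Survival alone is not enough, as Becker and Oltman \cite{BO} have shown for slightly supercritical percolation on regular trees. It is enough for the \emph{expected} spectral measure to have an absolutely continuous part, by a theorem of Bordiga, Cipolloni and Salvi \cite{BCS}.

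In this paper, we determine how far from regular the tree may be in Bordenave's theorem. The answer lies well outside the perturbative regime. It covers trees in which almost all vertices are leaves and the other degrees are spread over a wide range.

The results are stated below. Section \ref{sec:transfer} relates the spectral type to products of random matrices. Section \ref{sec:first} draws first consequences of the absence of absolutely continuous spectrum, and Section \ref{sec:sharp} makes them sharp. Section \ref{sec:example} constructs the extremal trees, and Section \ref{sec:end} concludes the proofs.

\subsection{Adjacency operator and singular offspring distributions}

Let $P$ be a probability distribution on $\dZ_+$ with finite mean, and let $N$ have distribution $P$. Let $T$ be a Galton-Watson tree with root $o$ and offspring distribution $P$. Its adjacency operator $A$ acts on the canonical basis of $\ell^2(T)$ by $Ae_x=\sum_{y\sim x}e_y$. It is almost surely essentially self-adjoint \cite[Proposition 7]{BLS}. We write $\mu_T^{e_o}$ for its spectral measure at $e_o$.

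We say that $P$ is \emph{singular} if, almost surely, $A$ has no absolutely continuous spectrum. If $P$ is not singular, then $\mu^{e_o}_T$ has a non-trivial absolutely continuous part almost surely on the event that $T$ is infinite, see Subsection \ref{sub:bv}.

\subsection{The optimal radius}

For an integer $q\ge2$, let $W_1(P,\delta_q)=\dE|N-q|$ and
$$
\veps_q=\inf\{W_1(P,\delta_q): P\hbox{ is singular}\}.
$$
Thus $\veps_q$ is the largest $\veps$ such that $W_1(P,\delta_q)<\veps$ guarantees absolutely continuous spectrum. The existence statement of \cite[Theorem 1]{Bor} reads $\veps_q>0$.

\begin{theorem}\label{th:radius}
For every $q\ge2$, we have $q-\sqrt q\le\veps_q\le q-1$. As $q\to\infty$,
$$
\veps_q=q-\bigl(4-2\sqrt2+o(1)\bigr)\frac{\sqrt q}{\log q}.
$$
\end{theorem}

\subsection{Extended states from a truncated mean}

The asymptotic formula comes from the next statement, in which no regular tree appears.

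\begin{theorem}\label{th:mean}
For every $\veps>0$ there exists $k_0$ such that, for all integers $k\ge k_0$:
\begin{enumerate}[(i)]
\item every $P$ with $\dE[N\IND_{N\le k}]\ge(1+\veps)\sqrt k/\log k$ is non-singular;
\item some $P$ supported on $\{0,\ldots,k\}$ with $\dE N\ge(1-\veps)\sqrt k/\log k$ is singular.
\end{enumerate}
\end{theorem}

The threshold $k_0$ does not depend on $P$. By (ii), a large mean does not by itself produce absolutely continuous spectrum. Unimodular trees behave differently. In the unimodular Galton-Watson tree with degree distribution $P$, the root has offspring distribution $P$, and the other vertices have offspring distribution $\widehat P(j)=(j+1)P(j+1)/\dE N$.

\begin{corollary}\label{cor}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}[(i)]
\item If $P(q)\ge C/q$ for some $q\ge2$, then $P$ is non-singular.
\item If $\dE N\ge C$ and $\dE N^2<\infty$, then the unimodular Galton-Watson tree with degree distribution $P$ has absolutely continuous spectrum with positive probability.
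\end{enumerate}
\end{corollary}

The critical distribution on $\{0,q\}$ is singular, so by (i) the optimal radius around $\delta_q$ in total variation is $1-\Theta(1/q)$. By (ii), in the unimodular statement \cite[Theorem 3]{Bor}, it suffices for existence that $(\dE|N-q-1|^2)^{1/2}\le q-C$. This too is optimal up to the value of $C$, as $P=\delta_1$ shows.

We do not determine $\veps_q$ for a fixed $q$. Nor do we show that the spectrum of the trees in Theorem \ref{th:mean}(ii) is pure point.

\subsection{Method and related work}

The constant in Theorem \ref{th:mean} has a simple heuristic explanation. At energy $E$, a vertex with $j$ children, most of them leaves, acts as a site with potential $j/E$. It is resonant when $\sqrt j$ is close to $E$. The tree then resembles an Anderson model with branching number $\dE N$, whose potential is spread over a length at most $2\sqrt k$. The large connectivity formula of Abou-Chacra, Anderson and Thouless \cite{ACAT} places the transition at $4\,\frac{\dE N}{2\sqrt k}\log\sqrt k=1$.

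For independent potentials with a regular density, that formula was proved by Bapst \cite{Bapst}, using the resonant delocalization criterion of Aizenman and Warzel \cite{AW}; see also \cite{AL}. In our setting the potential is discrete, it depends on the energy, and its distribution is arbitrary. We prove the form of the criterion that we need in Proposition \ref{prop:crit}. Its regularity input is Li's Fourier decay theorem \cite{Li}, used as in \cite{BCS}. The main work is in Section \ref{sec:sharp}. There we show that no irregular choice of $P$ delays the transition more than the one which spreads the potential uniformly.

\section{Resolvent and transfer matrices}\label{sec:transfer}

In Sections \ref{sec:transfer}--\ref{sec:example}, $P$ has mean $m\in(1,\infty)$. We set
$$
w_j=jP(j),\qquad m(s)=\sum_{j\le s}w_j,\qquad \Delta=\sup\{j:P(j)>0\}\in[2,\infty].
$$
The Lebesgue measure is $\ell$, and $\dC_+$ is the open upper half-plane. The positive constants $C,c$ may change from line to line.

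\subsection{Boundary values of the resolvent}\label{sub:bv}

For a finite measure $\sigma\ne0$ on $\dR$, let $g_\sigma(z)=\int(\lambda-z)^{-1}d\sigma(\lambda)$. We use the following classical facts, see \cite[Chapter 11]{Simon} and \cite{AWbook}. For almost every $E$, the limit $g_\sigma(E)=g_\sigma(E+\ii0)$ exists and is non-zero. The density of the absolutely continuous part of $\sigma$ is $\Im g_\sigma(E)/\pi$. Finally,
\begin{equation}\label{eq:weak}
\ell\{E:|g_\sigma(E+\ii\eta)|>s\}\le C\sigma(\dR)/s\qquad(\eta\ge0,\ s>0).
\end{equation}

Let $T_x$ be the tree of descendants of $x$, and let $G_x=g_\sigma$ with $\sigma=\mu_{T_x}^{e_x}$. We write $G=G_o$. Trees are bipartite, so these measures are symmetric and $G(-\bar z)=-\overline{G(z)}$. Schur's formula gives
\begin{equation}\label{eq:schur}
G_x(z)=-\Bigl(z+\sum_{y\text{ child of }x}G_y(z)\Bigr)^{-1}.
\end{equation}
We call $E\in\dR$ \emph{typical} if it is transcendental, if almost surely all $G_x(E)$ exist and are non-zero, and if $\dE|G(E)|^{1/2}<\infty$. By \eqref{eq:weak} and Fubini's theorem, almost every $E$ is typical. Let $\Sigma$ be the set of typical $E$ with $\dP(\Im G(E)>0)>0$.

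We will use the standard zero-one law. Consider a property which holds for finite trees and passes from $T$ to $T_x$ for each child $x$ of $o$. Its probability $u$ satisfies $u\le\dE u^N$, so $u$ is either $1$ or the extinction probability.

This applies to the property $\Im G(E)=0$. Hence, if $\ell(\Sigma)>0$, then $\mu_T^{e_o}$ has an absolutely continuous part almost surely on survival. Conversely, every diagonal entry of the resolvent is a finite continued fraction in $z$ and the $G_y(z)$. If $\ell(\Sigma)=0$, it is therefore real almost everywhere on $\dR$. So $P$ is singular if and only if $\ell(\Sigma)=0$.

\subsection{Transfer matrices}

Let $G_1,G_2,\ldots$ be independent copies of $G$ and set
$$
V_j(z)=z+\sum_{i=1}^{j-1}G_i(z),\qquad M(v)=\begin{pmatrix}0&-1\\1&v\end{pmatrix}.
$$
Matrices act as M\"obius maps, so that $M(v)(g)=-1/(g+v)$. Let $x$ be a vertex of generation $|x|=n$, with ancestral line $o=x_0,\ldots,x_n=x$. Let $v_l$ be $E$ plus the sum of $G_y(E)$ over the siblings $y\ne x_l$ of $x_l$, and let $B_x=M(v_1)\cdots M(v_n)$. By \eqref{eq:schur}, at a typical $E$,
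\begin{equation}\label{eq:Bx}
G_o=B_x(G_x),\qquad B_x'(G_x)=\prod_{l<n}G_{x_l}^2 .
\end{equation}
The many-to-one formula states that the measure $\dE\sum_{|x|=n}\delta_{(v_1,\ldots,v_n,G_x)}$ is the product of $n$ copies of $\sum_jw_j\,\mathrm{Law}(V_j(E))$ and of the law of $G(E)$.

We pass to real variables as in Miller and Derrida \cite{MD}. If $\Im g\ge0$, a Cauchy variable with parameter $g$ is $\Re g+\mathcal C\,\Im g$, where $\mathcal C$ is standard Cauchy. Parameters add under independent sums, and the map $x\mapsto-1/x$ changes the parameter $g$ into $-1/g$. Let $\nu_E$ be the law of a Cauchy variable with random parameter $G(E)$, and let $X,X_1,X_2,\ldots$ be independent with law $\nu_E$. Then
\begin{equation}\label{eq:real}
X\stackrel d=-\Bigl(E+\sum_{i=1}^NX_i\Bigr)^{-1}.
\end{equation}
If $E\notin\Sigma$, then $\nu_E$ is simply the law of $G(E)$. We define
$$
\rho_E=\sum_jw_j\,\mathrm{Law}\Bigl(E+\sum_{i=1}^{j-1}X_i\Bigr),\qquad
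Z_n(E)=\int\frac{\rho_E(dv_1)\cdots\rho_E(dv_n)}{\|M(v_1)\cdots M(v_n)\|}.
$$

\begin{proposition}\label{prop:crit}
Let $E$ be typical.
\begin{enumerate}[(i)]
\item If $E\in\Sigma$, then $\inf_nZ_n(E)>0$.
\item If $E\notin\Sigma$ and $|E|<2\sqrt\Delta$, then $Z_n(E)\le1$ for all $n$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:crit}(i)}

For $B\in\mathrm{SL}_2(\dC)$, let $\cD(B)=(1,\ii)B(\ii,1)^\top$. If $B$ is real, then $|\cD(B)|^2=\|B\|_{\rm HS}^2+2\ge\|B\|^2$. If $B=M(v_1)\cdots M(v_n)$ with all $\Im v_l\ge0$, then $B$ maps $\dC_+$ into itself and
$$|\cD(B)|=|B(\ii)+\ii|\,|B'(\ii)|^{-1/2}\ne0 .$$
Since $\cD(B)$ is affine in each $v_l$, its inverse is bounded and analytic in each $v_l$. By Poisson's formula, $1/\cD(B)$ is the mean of its values at independent Cauchy variables with parameters $v_l$. Therefore
\begin{equation}\label{eq:ZD}
Z_n(E)\ge\dE\sum_{|x|=n}|\cD(B_x)|^{-1}.
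\end{equation}

On survival, set $p_x=|B_x'(G_x)|\,\Im G_x/\Im G_o$. By \eqref{eq:schur} and \eqref{eq:Bx}, $\sum_{|x|=n}p_x=1$. In the spirit of \cite{LPP}, we exhibit a stationary measure for this flow. Let $(T',G')$ be an independent copy of $(T,G)$ and, with $0/0=0$, put
$$
\theta(T)=\dE\Bigl[\frac{\Im G\,\Im G'}{|1-GG'|^2}\Bigm|T\Bigr].
$$
We have $\dE\theta>0$. Also $\theta\le1$, because $|1-GG'|\ge|G|\,\Im(G'-1/G)\ge2\sqrt{\Im G\,\Im G'}$. For a child $x$ of $o$,
$$
\frac{\Im G\,\Im G'}{|1-GG'|^2}\,p_x=\frac{\Im G_x\,\Im G'}{|E+G'+\sum_{|y|=1}G_y|^2},
$$
and this is symmetric in $T_x$ and $T'$. Exchanging these two trees gives $\dE[\theta\sum_{|x|=n}p_xF(T_x)]=\dE[\theta F(T)]$ for $n=1$ and all $F\ge0$. By iteration, the identity holds for all $n$.

Choose a compact set $\cK\subset\dC_+$ with $\dE[\theta;G\notin\cK]\le\dE\theta/4$. Then
$$
\dE\sum_{|x|=n}p_x\IND(G_o,G_x\in\cK)\ge\dE\theta/2 .
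$$
Suppose that $G_o,G_x\in\cK$. The Schwarz-Pick lemma gives $|B_x(\ii)|\le C$. The pole of $B_x$ is not in $\dC_+$, so $|B_x'(\ii)|\ge c|B_x'(G_x)|\ge cp_x$. Hence $|\cD(B_x)|^{-1}\ge c\sqrt{p_x}\ge cp_x$, and \eqref{eq:ZD} concludes the proof. \qed

\subsection{Proof of Proposition \ref{prop:crit}(ii)}

Fix $j\ge2$ with $P(j)>0$ and $E^2<4j$. Let $\nu^s$ be the law of $G(E)$ given survival. Except for its last paragraph, the proof of the next lemma is that of \cite[Section 4]{BCS}. The irrational rotation is also used there, to identify the support.

\begin{lemma}\label{le:minor}
For some $c>0$, we have $\nu^s\ge c\,(1+x^2)^{-1}dx$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 1.5]{Li}. Consider a random matrix in $\mathrm{SL}_2(\dR)$ whose norm has a finite positive moment and whose support generates a Zariski dense group. Let $\nu$ be its stationary law on $\dR\cup\{\infty\}$, and let $\chi\in C_c^\infty(\dR)$. Then the Fourier transform of $\chi\nu$ is $O(|\xi|^{-\beta})$ for some $\beta>0$.

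The root may have exactly $j$ children, all with infinite subtrees. Hence
\begin{equation}\label{eq:dom}
\nu^s\ge c\,M(E)_*(\nu^s)^{*j}.
\end{equation}
The equation $x=-1/(E+jx)$ has no real root, so $\nu^s$ is not a Dirac mass. Given survival, single out the first child with an infinite subtree, and let $V$ be $E$ plus the sum of $G_y(E)$ over the other children. Then $\nu^s$ is stationary for $M(V)$, and $\dE|V|^{1/2}<\infty$. Moreover, the support of $V$ contains two points $v\ne v'$. The matrix $M(v)^{-1}M(v')$ is a non-trivial upper unipotent, and its conjugate by $M(v)$ is a lower unipotent. So the generated group is Zariski dense.

We obtain a non-zero compactly supported measure $\sigma_0\le\nu^s$ with $\widehat\sigma_0(\xi)=O(|\xi|^{-\beta})$. It lies in the Sobolev space $H^{-1}$. Suppose that $0\neq\sigma\le C\nu^s$ is a compactly supported measure in $H^r$. Then $\sigma*\sigma_0^{*(j-1)}$ lies in $H^{r+\beta}$ and has no atom. Multiply it by a smooth cutoff supported away from $-E$, and push it forward by $M(E)$. These operations preserve $H^{r+\beta}$. The result is non-zero for a suitable cutoff, and it is at most $C'\nu^s$ by \eqref{eq:dom}. After finitely many steps we reach $H^1$. Thus $\nu^s$ dominates a non-zero continuous density.

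Let $U\subset\dR\cup\{\infty\}$ be the set of points near which $\nu^s$ dominates a positive multiple of the standard Cauchy law. It is open and non-empty. If $x\in U$, then $(\nu^s)^{*j}$ dominates such a multiple near $jx$; for $x=\infty$, keep $j-1$ summands in a bounded set. By \eqref{eq:dom}, $U$ is stable under $x\mapsto-1/(E+jx)$. Since $E^2<4j$ and $E$ is transcendental, this map is conjugate to an irrational rotation. So $U$ is the whole circle, and we conclude by compactness.
\end{proof}

Since $Z_{n+n'}\ge Z_nZ_{n'}$, it suffices to prove that $Z_n$ is bounded.

\medskip\noindent{\em Step one: a positive supersolution.}
Let $a_\eta>0$ be a median of $\Im G(E+\ii\eta)$ given survival, and let
$$Y^\eta_x=\IND(T_x\hbox{ is infinite})\,\Im G_x(E+\ii\eta)/a_\eta .$$
Along some sequence $\eta\to0$, the tree with marks $(G_x(E),\IND(T_x\hbox{ is infinite}),Y_x^\eta)$ converges in law, the last mark being taken in $[0,\infty]$. Call $Y_x$ the limit marks. The limit keeps the branching property, and $Y_x=0$ if $T_x$ is finite. Taking imaginary parts in \eqref{eq:schur} and passing to the limit, we find
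\begin{equation}\label{eq:Y}
Y_x\ge G_x(E)^2\sum_{y\text{ child of }x}Y_y .
\end{equation}
Given survival, both $\{Y_o\le1\}$ and $\{Y_o\ge1\}$ have probability at least $1/2$. By \eqref{eq:Y}, the zero-one law applies to the properties $Y_o=0$ and $Y_o<\infty$. Hence $0<Y_o<\infty$ almost surely on survival.

By Lemma \ref{le:minor}, we may choose $c_0>0$ and a set $\cX\subset[1,2]$ with $\ell(\cX)>0$, on which $\nu_E$ has a density in $[c_0,1/c_0]$ and $\dP(Y_o>c_0\mid G_o=g)\ge c_0$.

\medskip\noindent{\em Step two: counting resonances.}
For $K\ge j$, define $\rho^K$ and $Z_n^K$ by keeping only the terms of index at most $K$ in $\rho_E$. By Lemma \ref{le:minor}, $\rho^K\ge c\ell$ on $[-1001,1001]$. Let $\cN$ be the number of vertices $x$ of generation $n+5$ such that $G_x\in\cX$, $B_x'(G_x)\ge2$, and all strict ancestors of $x$ have at most $K$ children. We claim that
\begin{equation}\label{eq:count}
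\dE[\cN\mid G_o=g]\ge cZ_n^K\quad\hbox{for almost every }g\in\cX,
\end{equation}
with $c$ independent of $n$ and $K$. By the many-to-one formula, we must start from $g'\in\cX$ and apply $n+5$ maps $M(v)$, integrating each $v$ against $\rho^K$. We restrict the maps as follows.
\begin{itemize}
\item The first two have $|v|\le3$. The resulting measure for the image $y$ of $g'$ is at least $c\,dy/(1+y^2)$.
\item The next $n$ are arbitrary, with product $B$. We keep only those $y$ with $\|B(y,1)^\top\|\le2\|(y,1)\|$. They have Cauchy measure at least $c/\|B\|$.
\item The next one has $|v|\le2$ and sends the current point into $[-1,1]$. Such $v$ have Lebesgue measure at least $2$.
\item The next one sends the current point into $[500,1000]$. Such $v$ form an interval of length $10^{-3}$ in $[-2,2]$.
\item The last one has $|v|\le1001$. The final point then has density at least $c$ on $[1,2]$.
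\end{itemize}
As $\|M(v)\|\le1+|v|$, the first $n+3$ matrices send $(g',1)^\top$ to a vector of norm at most $300$. So their composition has derivative at least $300^{-2}$ at $g'$. The last two maps multiply the derivative by at least $500^2$. Hence $\dE[\cN;G_o\in dg]\ge cZ_n^Kdg$ on $[1,2]$, which gives \eqref{eq:count}.

\medskip\noindent{\em Step three: conclusion.}
Suppose that $Z_n$ is unbounded, and choose $n,K$ so that the right side of \eqref{eq:count} is at least $2$. Note that $\cN\le K'=K^{n+5}$. Let $u(s)$ be the essential infimum of $\dP(Y_o>s\mid G_o=g)$ over $g\in\cX$.

Condition on the first $n+5$ generations and on the $G_x$ with $|x|=n+5$. This determines $G_o$ and $\cN$. The corresponding $Y_x$ are then independent, each with its conditional law given $G_x$. By \eqref{eq:Bx} and \eqref{eq:Y}, $Y_o\ge2Y_x$ for every $x$ counted by $\cN$. By concavity,
$$
u(2s)\ge\operatorname*{ess\,inf}_{g\in\cX}\dE\bigl[1-(1-u(s))^{\cN}\mid G_o=g\bigr]\ge\frac2{K'}\bigl(1-(1-u(s))^{K'}\bigr)\ge u(s)\wedge\frac1{K'} .
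$$
Since $u(c_0)\ge c_0$, the function $u$ is bounded away from $0$. Then $\dP(Y_o=\infty)>0$, which contradicts step one. \qed

\section{First bounds for singular distributions}\label{sec:first}

In this section and the next, $P$ is singular. Proposition \ref{prop:crit}(ii) with $n=1$ gives
\begin{equation}\label{eq:one}
\int\frac{\rho_E(dv)}{1+|v|}\le1\quad\hbox{for typical $E\notin\Sigma$ with }|E|<2\sqrt\Delta .
\end{equation}

\subsection{Averaging over the energy}

For real $v$, the function $1/(v-V_j(z))$ is the Cauchy-Stieltjes transform of a probability measure $\mu_j^v$. This is the spectral measure at a root which has $j-1$ children and carries the potential $v$. Its second moment is $v^2+j-1$. Since $V_j$ is real almost everywhere, $\mu_j^v$ is singular, and so it is carried by $\{E:V_j(E)=v\}$. The spectral averaging formula $\int\mu_j^v\,dv=\ell$ (see \cite[Chapter 11]{Simon}) then gives, for Borel $u,F\ge0$,
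\begin{equation}\label{eq:avg}
\int u(E)F(V_j(E))\,dE=\int F(v)\Bigl(\int u\,d\mu_j^v\Bigr)dv .
\end{equation}

\begin{lemma}\label{le:crude}
For all real $k\ge2$, we have $m(k)\le3\sqrt k/\log(1+\sqrt k)$ and $\dE[N\wedge k]\le C\sqrt k/\log k$, where $C$ is absolute.
\end{lemma}

\begin{proof}
For the first bound we may assume $k\le\Delta$, since its right side increases with $k$. Take $u(E)=(1-E^2/(4k))_+$ and $F(v)=\IND(v^2\le k)/(1+|v|)$. For $j\le k$ and $v^2\le k$, the second moment gives $\int u\,d\mu_j^v\ge1/2$. By \eqref{eq:one} and \eqref{eq:avg},
$$m(k)\log(1+\sqrt k)\le\int u(E)\,dE=\tfrac83\sqrt k .$$
The second bound follows from $\dE[N\wedge k]\le\sum_{l\ge0}2^{1-l}m(2^lk)$.
\end{proof}

The next bound is better for small degrees. It is modelled on the sum rules of Killip and Simon \cite{KS}.

\begin{lemma}\label{le:sumrule}
For all real $s$ with $0<s\le\Delta$, we have $\sum_jw_je^{(1-j/s)/2}\le\sqrt s$. In particular, $m\le\sqrt\Delta$.
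\end{lemma}

\begin{proof}
Let $f_s$ be the semicircle density on $[-2\sqrt s,2\sqrt s]$. We first show that every finite symmetric measure $\sigma$ satisfies
\begin{equation}\label{eq:sumrule}
\int\log|E+g_\sigma(E)|\,f_s(E)\,dE\le\tfrac12\bigl(\log s-1+\sigma(\dR)/s\bigr).
\end{equation}
By Krein's representation \cite[Chapter 11]{Simon}, there is a function $\xi\ge0$ with integral $\sigma(\dR)$ such that
$$1+\frac{g_\sigma(z)}z=1+\int\frac{d\sigma(\lambda)}{\lambda^2-z^2}=\exp\int_0^\infty\frac{\xi(a)\,da}{a-z^2}.$$
The transform $g$ of $f_s$ satisfies $z=-1/g-sg$. Hence $|g|^2\le1/s$ and $\Re z=-(|g|^{-2}+s)\Re g$. It follows that
$$\Re\int\frac{f_s(E)\,dE}{a-(E+\ii\eta)^2}=-\frac{\Re g(\sqrt a+\ii\eta)}{\sqrt a}\le\frac1{2s}.$$
We integrate against $\xi$ and let $\eta\to0$. Uniform integrability follows from \eqref{eq:weak}, applied to $g_\sigma$ and to $-1/(z+g_\sigma)$. Since $\int\log|E|\,f_s(E)dE=(\log s-1)/2$, we get \eqref{eq:sumrule}.

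Now let $v_l$ be independent copies of $V_{j_l}(E)$, and let $B=M(v_1)\cdots M(v_n)$. Then $B_{22}=x_1\cdots x_n$, where $x_n=v_n$ and $x_l=v_l-1/x_{l+1}$. Each $x_l$ has the form $E+g_\sigma(E)$ with $\sigma$ symmetric of mass at most $j_l$. For $n\ge2$, the ratios $B_{12}/B_{22}$, $-B_{21}/B_{22}$ and $B_{11}/B_{21}$ are continued fractions of the same kind as $-1/x_1$. They are thus transforms of probability measures. By \eqref{eq:weak},
$$\int\log\|B\|\,f_s\,dE\le C_s+\sum_l\int\log|x_l|\,f_s\,dE .$$
Proposition \ref{prop:crit}(ii), Jensen's inequality and \eqref{eq:sumrule} now give
$$1\ge\int Z_nf_s\,dE\ge e^{-C_s}\Bigl(s^{-1/2}\sum_jw_je^{(1-j/s)/2}\Bigr)^n .$$
It remains to let $n\to\infty$.
\end{proof}

\subsection{Comparison with leaves}

Fix $0<\alpha<1$. For an integer $k$, set
$$
W=\sqrt k,\quad L=\log k,\quad \cJ=\{j:\alpha^2k<j\le k\},\quad\cI=[\alpha W/2,2W],\quad\omega=\sum_{j\in\cJ}w_j\delta_{\sqrt j}.
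$$
A leaf has $G(z)=-1/z$. We put $h=G+1/z$ and $h_i=G_i+1/z$, so that
\begin{equation}\label{eq:V}
V_j(z)=z-\frac{j-1}z+\sum_{i<j}h_i(z).
\end{equation}

\begin{lemma}\label{le:local}
There exist $C$ and $k_0$, depending only on $\alpha$, such that for $k\ge k_0$:
\begin{enumerate}[(i)]
\item $\dE|h(z)|\le C/k$ whenever $\Re z\in\cI$ and $1\le\Im z\le W$;
\item $\omega(J)\le C\ell(J)$ for every interval $J$ of length at least $1$;
\item $\int_\cI\dP\bigl(\sum_{i\le k}|h_i(E)|>t\bigr)dE\le CW/t$ for $1\le t\le W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta(z)=\sum_jw_j\dE|V_j(z)+\ii|^{-1}$. By \eqref{eq:one}, $\Theta(E)\le\sqrt2$ for almost every $|E|<2\sqrt\Delta$. If $|E|>2\sqrt\Delta$, comparing moments with those of the $\Delta$-ary tree gives $|G(E)|\le1/\sqrt\Delta$. Then $|V_j(E)|\ge\sqrt\Delta$ for $j\le\Delta$, and $\Theta(E)\le m/\sqrt\Delta\le1$ by Lemma \ref{le:sumrule}. Each function $1/(V_j+\ii)$ is bounded and analytic, so Poisson's formula gives $\Theta\le\sqrt2$ on $\dC_+$.

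(i) Let $H=\sum_{i\le N}h_i$ and $S=H-N/z$. By \eqref{eq:schur}, $h$ may be realized as
$$h=\frac1z-\frac1{z+S}=\frac S{z(z+S)}.$$
Let $n_0=|z|^2/4$, which is of order $k$. Lemma \ref{le:crude} gives $\dE[N\wedge n_0]\le CW/L$.

Suppose that $N>n_0$. Since $|G_N|\le1\le|z+S|$, we have $|V_N+\ii|\le3|z+S|$. Thus
$$\dE[|h|;N>n_0]\le\dP(N>n_0)/|z|+3\Theta(z)/n_0\le C/k .$$
Suppose that $N\le n_0$. If $|H|\le|z|/4$, then $|h|\le2|S|/|z|^2$. Otherwise $|h|\le2\le8|H|/|z|$. In both cases $|h|\le CN/W^3+C|H|/W$. Moreover $\dE[|H|;N\le n_0]\le(CW/L)\dE|h|$. Altogether,
$$\dE|h|\le C/k+(C/L)\,\dE|h|,$$
and (i) follows.

(ii) Let $z=u+\ii$ with $u\in[\alpha W,W]$. If $j\in\cJ$ and $|\sqrt j-u|\le1$, then $\dE|V_j(z)+\ii|\le C$ by (i) and \eqref{eq:V}. Jensen's inequality gives $\omega([u-1,u+1])\le C\Theta(z)\le C$.

(iii) Write $\mu=\mu_T^{e_o}$. Then $h=g_\mu-g_{\delta_0}$. As $\mu$ is centered, we also have $h(z)=z^{-2}g_{\lambda^2\mu}(z)$, and the measure $\lambda^2\mu(d\lambda)$ has mass $N$. Applying \eqref{eq:weak} to both expressions, we get $\ell\{E\in\cI:|h(E)|>s\}\le C(N\wedge k)/(ks)$. Hence
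$$\int_\cI\dE[|h(E)|\wedge t]\,dE\le\int_0^t\min\Bigl(2W,\frac C{sWL}\Bigr)ds\le\frac CW .$$
We conclude by Markov's inequality for $\sum_{i\le k}(|h_i|\wedge t)$.
\end{proof}

\section{The sharp upper bound}\label{sec:sharp}

We keep the notation of the last subsection and write $|\omega|$ for the mass of $\omega$.

\begin{proposition}\label{prop:sharp}
Fix $0<\alpha<1$ and $0<\delta<1/200$. As $k\to\infty$, uniformly over singular $P$ with $\Delta\ge k$,
$$|\omega|\le\frac{1+o(1)}{1-151\delta}\,\frac WL .$$
\end{proposition}

In the proof, constants depend only on $\alpha$ and $\delta$, and $k$ is large. We may assume that $|\omega|\ge W/L$. Lemma \ref{le:crude} gives $|\omega|\le W$. We set $Q=W^\delta$ and use the scales
$$
t=Q^{30},\quad\tau=Q^{-29},\quad\xi_0=Q^{19},\quad\xi_1=W^2Q^{-33},\quad R_0=Q^{120},\quad r_0=Q^{121},\quad r_1=WQ^{-30}.
$$
At a typical energy $E\notin\Sigma$, we write $\rho=\sum_{j\in\cJ}w_j\,\mathrm{Law}(V_j(E))$. Thus $\rho\le\rho_E$, and \eqref{eq:one} applies to $\rho$ if $|E|<2W$.

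We first choose the energy at random, with a bias towards resonances. We then show that $\rho$ is smooth on small scales, and deduce from Proposition \ref{prop:crit}(ii) an inequality between three averages of $\rho$. Finally, we average this inequality over the energy.

\subsection{Choice of the energy}

Fix a smooth even probability density $\phi$ supported in $[-1/2,1/2]$, and let $\phi_r(x)=\phi(x/r)/r$. Define a measure on $\cJ\times(0,\infty)$ by
$$
\Pi(j,dE)=\frac{2w_j}{|\omega|}\,\dE\phi_\tau(V_j(E))\,dE .
$$
The function $V_j$ is odd on $\dR$. By \eqref{eq:avg}, $\Pi$ is a probability measure under which $\sqrt j$ has law $\omega/|\omega|$. The density of $E$ under $\Pi$ is $2a_0(E)/|\omega|$, where
$$a_0(E)=\int\phi_\tau\,d\rho .$$
By \eqref{eq:one}, $a_0\le C/\tau$ almost everywhere on $\cI$. We say that a typical $E\in\cI\setminus\Sigma$ is \emph{good} if
\begin{equation}\label{eq:good}
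\dP\Bigl(\sum_{i\le k}|h_i(E)|>t\Bigr)\le\frac1L\qquad\hbox{and}\qquad\omega([E-R,E+R])\ge\frac R{L^3}\quad\hbox{for }2t\le R\le W .
\end{equation}

\begin{lemma}\label{le:good}
With $\Pi$-probability $1-o(1)$, $E$ is good and $|E-\sqrt j|\le t$.
\end{lemma}

\begin{proof}
Let $j\in\cJ$, $|v|\le\tau$ and $z=\pm\sqrt j+\ii t$. By \eqref{eq:V}, Lemma \ref{le:local}(i) and symmetry, $\dE|V_j(z)-v-2\ii t|\le C$. So $t\,\Im g_{\mu_j^v}(z)\to1/2$ in probability, uniformly in $j$ and $v$. Hence the $\mu_j^v$-integral of
$$\frac{t^2}{(\lambda-\sqrt j)^2+t^2}+\frac{t^2}{(\lambda+\sqrt j)^2+t^2}$$
tends to $1$ in probability. This function is at most $1+o(1)$ everywhere, and at most $1/2+o(1)$ on the set $\{||\lambda|-\sqrt j|>t\}$. The expected $\mu_j^v$-mass of this set therefore tends to $0$. By \eqref{eq:avg}, $\Pi(|E-\sqrt j|>t)=o(1)$.

By Lemma \ref{le:local}(iii), the first condition in \eqref{eq:good} fails on a subset of $\cI$ of measure at most $CWL/t$. This subset has $\Pi$-probability at most $CL^2/(t\tau)=o(1)$.

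For each power of two $r\in[1,W]$, cut $[0,\infty)$ into intervals of length $r$, and discard those with $\omega$-mass less than $4r/L^3$. Over all $r$, the discarded mass is at most $CW/L^2=o(|\omega|)$. If $\sqrt j$ is never discarded and $|E-\sqrt j|\le t$, then the second condition in \eqref{eq:good} holds.
\end{proof}

\subsection{Regularity at good energies}

\begin{lemma}\label{le:smooth}
If $E$ is good, then
\begin{enumerate}[(i)]
\item $\rho([y,y+1])\le Ct$ for all $y\in\dR$;
\item $|\widehat\rho(\xi)|\le We^{-cQ}$ for $\xi_0\le|\xi|\le\xi_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S_l=G_1(E)+\cdots+G_l(E)$ and
$$\Gamma=\sup_{y\in\dR,\,n\ge0}\ \sum_{j\in\cJ,\,j>n}w_j\,\dP(S_{j-1-n}\in[y,y+1]).$$
Let $l_*$ be the first $l$ with $\sum_{i\le l}|h_i(E)|>t$. For $l<l_*$, we have $|S_l+l/E|\le t$. So a visit to $[y,y+1]$ at a time $j-1-n<l_*$ forces $\sqrt j$ to lie in a deterministic interval of length $Ct$. By Lemma \ref{le:local}(ii), these visits contribute at most $Ct$. By the strong Markov property at $l_*$, the other visits contribute at most $\dP(l_*\le k)\Gamma\le\Gamma/L$. Hence $\Gamma\le Ct$.

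(ii) Let $x_j=E-j/E$ and $\omega'=\sum_{j\in\cJ}w_j\delta_{x_j}$. The map $u\mapsto E-u^2/E$ is bi-Lipschitz on $\cI$ and vanishes at $E$. By Lemma \ref{le:local}(ii), $\omega'(J)\le C\ell(J)$ for intervals of length at least $1$. By \eqref{eq:good}, $\omega'([-R,R])\ge cR/L^3$ for $Qt\le R\le W$.

We may take $\xi>0$. Set
$$
R=\min\bigl(W,\max(Q\xi,Q^2t)\bigr),\qquad r=\min\Bigl(\frac RQ,\frac{R^2}{Q^2\xi}\Bigr),\qquad\sigma=\frac{r\xi}{QR^2}.
$$
Since $\xi\le\xi_1$, we have $r\ge Qt$. If $\xi\le Qt$, then $R=Q^{32}$ and $\sigma=\xi Q^{-34}$. Otherwise $R\ge Q^{32}$ and $\sigma=Q^{-3}$. Since $\xi\ge\xi_0$, in both cases $\sigma\le1$ and $\sigma^2R\ge Q^2$.

Fix $\theta\in\dR$. Cover $\{3R/Q\le|x|\le R\}$ by at most $CR/r$ intervals of length $r$ which meet this set, and enlarge each of them by $t$ on both sides. On an enlarged interval we have $R/Q\le|x|\le2R$. So $\xi/x$ is monotone there, varies by at most $2$, and has derivative at least $\xi/(4R^2)$ in absolute value. The points at which $\xi/x$ is within $\sigma$ of $\theta+2\pi\dZ$ therefore form a subinterval of length at most $8r/Q$.

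Remove from $[-R,R]$ the $t$-neighborhoods of these subintervals, together with $\{|x|<3R/Q\}$. As $t\le r/Q$, this removes $\omega'$-mass at most $CR/Q$. The remaining points $x_j$ thus have total weight at least $cR/L^3$.

For each of them, by \eqref{eq:schur} and \eqref{eq:good}, the event that the root has $j$ children and $|{-1/G(E)}-x_j|\le t$ has probability at least $P(j)/2\ge w_j/(2k)$. On this event, $-\xi G(E)$ is at distance at least $\sigma$ from $\theta+2\pi\dZ$. Hence
$$
1-|\widehat\nu_E(\xi)|=\min_\theta\dE\bigl[1-\cos(\xi G(E)+\theta)\bigr]\ge\frac{c\,\sigma^2R}{kL^3}\ge\frac Qk .
$$
Finally, $|\widehat\rho(\xi)|\le\sum_{j\in\cJ}w_j|\widehat\nu_E(\xi)|^{j-1}\le We^{-cQ}$.
\end{proof}

\subsection{A test function}

We truncate the kernel $1/|x|$ in such a way that it remains a mixture of convolution squares. Let
$$
\kappa_0=\int_{r_0}^{r_1}\phi_r*\phi_r\,\frac{2\,dr}r,\qquad D=\log\frac{r_1}{r_0}=(1-151\delta)\frac L2 .
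$$
The same integral over all $r>0$ equals $1/|x|$, so $\kappa_0(x)\le1/|x|$. The function $\kappa_0$ is even, is supported in $[-r_1,r_1]$, and has integral $2D$. By scaling, for $n\ge0$,
\begin{equation}\label{eq:kappa}
|\kappa_0^{(n)}(x)|\le\frac{C_n}{(|x|+r_0)^{n+1}},\qquad|(\kappa_0*\kappa_0)^{(n)}(x)|\le\frac{C_nL}{(|x|+r_0)^{n+1}}.
\end{equation}
Let $\kappa(x)=\kappa_0(x)\psi(x/R_0)$, where $\psi:\dR\to[0,1]$ is smooth, even, zero on $[-1,1]$, and equal to $1$ outside $[-2,2]$. We set
$$a_1(E)=\int\kappa\,d\rho,\qquad a_2(E)=\int\kappa*\kappa\,d\rho .$$

\begin{lemma}\label{le:test}
If $E$ is good, $a_0\ge L^{-2}$ and $a_2\ge1/2$, then $a_1+\sqrt{a_0a_2}\le1+Q^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\lambda=a_1+\sqrt{a_0a_2}-Q^{-1/2}$, and suppose that $\lambda>1$. For a function $F$, we write $F^\rho(y)=\int F(v+y)\rho(dv)$.

\smallskip\noindent{\em Step one: an effective density for $\rho$.}
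Fix a real even Schwartz function $\Psi_1$ whose Fourier transform equals $1$ on $[-1,1]$. Let $\Psi(x)=\xi_0\Psi_1(\xi_0x)$ and $f=\Psi^\rho$. Lemma \ref{le:smooth}(i) gives the first two bounds below, and \eqref{eq:one} gives the third:
\begin{equation}\label{eq:f}
\|f^{(n)}\|_\infty\le C_nt\xi_0^{n+1},\qquad\|(\kappa^\rho)^{(n)}\|_\infty\le C_ntL,\qquad\sup_{|y|\le1}|f''(y)|\le C\xi_0^3 .
\end{equation}
Let $F$ be smooth and supported in $[-1,1]$, with $\|F^{(n)}\|_\infty\le C_nW^3(\xi_1/Q)^n$ for all $n$. Then, uniformly in $y$,
\begin{equation}\label{eq:eff}
F^\rho(y)=\int F(x)f(y-x)\,dx+O(1/W).
\end{equation}
Indeed, the error is at most $\int|\widehat F|\,|1-\widehat\Psi|\,|\widehat\rho|\,d\xi$. The integrand vanishes for $|\xi|\le\xi_0$. For $\xi_0\le|\xi|\le\xi_1$, we use Lemma \ref{le:smooth}(ii). For $|\xi|\ge\xi_1$, we use $|\widehat F(\xi)|\le C_nW^3(\xi_1/(Q|\xi|))^n$ with $n$ large.

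We apply \eqref{eq:eff} to the even function $\phi_\tau$ at $y=0$, and to $\phi_{1/R_0}\ge0$ at every $y$. Since $\tau^2\xi_0^3=1/Q$ and $t\xi_0^2/R_0=Q^{-52}$, we obtain from \eqref{eq:f}
\begin{equation}\label{eq:f0}
f(0)=a_0+O(1/Q),\qquad f\ge-Q^{-50}.
\end{equation}

\smallskip\noindent{\em Step two: a subsolution.}
Let $s=\sqrt{a_0/a_2}$. By \eqref{eq:one} and \eqref{eq:kappa}, $a_0\le CQ^{29}$ and $a_2\le CL$. Hence $L^{-2}\le s\le Q^{15}$. Define
$$\Phi=s\,\kappa^\rho+f-1/Q .$$
By \eqref{eq:f}, $\|\Phi^{(n)}\|_\infty\le C_nQ^{49}\xi_0^n$. Together with \eqref{eq:f0}, this gives
\begin{equation}\label{eq:Phi0}
\Phi(x)=sa_1+a_0+O(1/Q)\ge\lambda s\qquad\hbox{for }|x|\le1/R_0 .
\end{equation}
Next, $\int\kappa\,\kappa^\rho\,dx=a_2$ and $\int\kappa f\,dx=\int\kappa*\Psi\,d\rho$. Moreover $\|\kappa*\Psi-\kappa\|_\infty\le C\int_{|\xi|\ge\xi_0}|\widehat\kappa|\le C_n\xi_0^{-n}$ for all $n\ge1$. Therefore
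$$\lambda':=\int\kappa\Phi\,dx=sa_2+a_1+O(L/Q)\in[\lambda,\lambda+1].$$

The function $F(x)=x^{-2}\kappa(1/x)\Phi(-1/x)$ is supported in $1/r_1\le|x|\le1/R_0$. It satisfies $\int F=\lambda'$ and $\int|F|\le CLQ^{49}$. The chain rule gives $\|F^{(n)}\|_\infty\le C_nW^3(r_1^2\xi_0)^n$, and $r_1^2\xi_0\le\xi_1/Q$. So \eqref{eq:eff} applies to $F$. Using $\|f'\|_\infty/R_0\le CQ^{-52}$ and \eqref{eq:f0}, we get
\begin{equation}\label{eq:Frho}
F^\rho(y)=\lambda'f(y)+O(LQ^{-3})\ge\lambda f(y)-Q^{-2}.
\end{equation}

Let $\chi(x)=\kappa(x)+x^{-2}\kappa(1/x)$. The two terms have disjoint supports, so $0\le\chi(x)\le1/|x|$. On bounded functions, consider the positive operator
$$\cT\Phi(y)=\int\chi(v+y)\,\Phi\Bigl(\frac{-1}{v+y}\Bigr)\rho(dv).$$
We use \eqref{eq:Phi0} for the first term of $\chi$ and \eqref{eq:Frho} for the second. This gives, on the whole of $\dR$,
$$\cT\Phi\ge\lambda s\,\kappa^\rho+\lambda f-Q^{-2}\ge\lambda\Phi .$$

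\smallskip\noindent{\em Step three: iteration.}
By positivity and \eqref{eq:Phi0}, $\cT^n\Phi(y)\ge\lambda^ns$ for $|y|\le1/R_0$. On the other hand, with $x_1=v_1+y$ and $x_{l+1}=v_{l+1}-1/x_l$,
$$\cT^n\Phi(y)\le\|\Phi\|_\infty\int\prod_{l=1}^n\chi(x_l)\,\rho(dv_l).$$
Where the integrand is non-zero, $1/r_1\le|x_l|\le r_1$, and so $|v_l|\le2r_1$. The matrix $B=M(v_n)\cdots M(v_1)$ sends $(y,1)^\top$ to $x_1\cdots x_n\,(-1/x_n,1)^\top$. Thus $\prod_l\chi(x_l)\le2r_1/\|B(y,1)^\top\|$. The singular value decomposition gives
$$\int_{-1}^1\frac{dy}{\|B(y,1)^\top\|}\le C\,\frac{1+\log\|B\|}{\|B\|},$$
and $\log\|B\|\le n\log(1+2r_1)$. Integrating over $|y|\le1/R_0$, we find $\lambda^n\le C'nZ_n(E)$, with $C'$ independent of $n$. This contradicts Proposition \ref{prop:crit}(ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

Consider the probability density
$$p(x)=\frac{\kappa_0(2x)}D=\frac1D\int_{r_0}^{r_1}\phi_{r/2}*\phi_{r/2}(x)\,\frac{dr}r .$$
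For $u=\sqrt j$ with $j\in\cJ$, set
\begin{align*}
b_1(u)&=\int\kappa_0(2(u-u'))\,\omega(du')=D\,(p*\omega)(u),\\
b_2(u)&=\int\kappa_0*\kappa_0(2(u-u'))\,\omega(du')=2D^2\,(p*p*\omega)(u).
\end{align*}
We claim that, if $E$ is good and $|E-u|\le t$, then
\begin{equation}\label{eq:ab}
a_l(E)\ge(1-1/L)\,b_l(u)-CL/Q\qquad(l=1,2).
\end{equation}
First, $\kappa_0-\kappa$ and $\kappa_0*\kappa_0-\kappa*\kappa$ are both at most $C/(Q(1+|x|))$. By \eqref{eq:one}, replacing $\kappa$ with $\kappa_0$ in $a_l$ costs at most $C/Q$. Next, with probability at least $1-1/L$, \eqref{eq:V} gives for all $j'\in\cJ$ and $u'=\sqrt{j'}$,
$$V_{j'}(E)=2(u-u')+O\bigl(t+|u-u'|^2/W\bigr).$$
Only the terms with $|u-u'|\le r_1$ contribute to $b_l(u)$. By \eqref{eq:kappa} and Lemma \ref{le:local}(ii), replacing $V_{j'}(E)$ with $2(u-u')$ in these terms costs at most
$$CL\int_{|u-u'|\le r_1}\frac{t+|u-u'|^2/W}{(|u-u'|+r_0)^2}\,\omega(du')\le CL\Bigl(\frac t{r_0}+\frac{r_1}W\Bigr).$$
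This proves \eqref{eq:ab}.

We now bound the harmonic means of $a_0$, $b_1$ and $b_2$ under $\Pi$. Let $\vartheta$ be an even probability density supported in $[-r_1/2,r_1/2]$. By Jensen's inequality,
$$\int\frac{d\omega}{\vartheta*\vartheta*\omega}\le\iint\frac{\vartheta(u-x)}{\vartheta*\omega(x)}\,dx\,\omega(du)=\ell\{\vartheta*\omega>0\}\le W+r_1 .$$
For $b_2$, we apply this with $\vartheta=p$. For $b_1$, we use Jensen's inequality in $r$ and apply it with $\vartheta=\phi_{r/2}$. For $a_0$, we use that $E$ has density $2a_0/|\omega|$. With $\Lambda=(W+r_1)/|\omega|\le2L$, we obtain
\begin{equation}\label{eq:harm}
\dE_\Pi\frac{\IND(E\le W+t)}{a_0}\le2\Lambda,\qquad\dE_\Pi\frac1{b_1}\le\frac\Lambda D,\qquad\dE_\Pi\frac1{b_2}\le\frac\Lambda{2D^2}.
\end{equation}

Consider the event that $E$ is good, $|E-\sqrt j|\le t$, $a_0\ge L^{-2}$, $b_1\ge1/L$ and $b_2\ge1$. By Lemma \ref{le:good}, \eqref{eq:harm} and Markov's inequality, it has $\Pi$-probability $1-o(1)$. On this event, \eqref{eq:ab} and Lemma \ref{le:test} give $b_1+\sqrt{a_0b_2}\le1+o(1)$. Since $1/x+1/y\ge4/(x+y)$, it follows that
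$$\frac1{b_1}+\frac1{\sqrt{a_0b_2}}\ge4-o(1).$$
We integrate over the event, and use the Cauchy-Schwarz inequality and \eqref{eq:harm}. This gives $2\Lambda/D\ge4-o(1)$, that is, $|\omega|\le(1+o(1))W/(2D)$. \qed

\section{Trees without absolutely continuous spectrum}\label{sec:example}

We keep the notation $W$, $L$ and $\cJ$.

\begin{proposition}\label{prop:example}
Fix $\alpha,\gamma\in(0,1)$. Let $P(j)=\gamma/(2j^{3/2}L)$ for $j\in\cJ$, and put the remaining mass at $0$. If $k$ is large enough, then $P$ is singular.
\end{proposition}

Here $w_j=\gamma/(2\sqrt jL)$ and $m\le CW/L$. The probability $p=\dP(N\ne0)$ is of order $1/(WL)$. We have $\|A\|\le2W$, and the spectral measures are symmetric. By Proposition \ref{prop:crit}(i), it is enough to show that $Z_n(E)\to0$ for every typical $E\in(0,2W)$. We fix a small $\veps\in(0,1/10)$. In this section, constants may depend on $\alpha,\gamma,\veps$, but not on $k$ or $E$.

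\subsection{Anti-concentration}

\begin{lemma}\label{le:anti}
For $k$ large enough and every interval $J$, we have $\rho_E(J)\le\frac CL(\ell(J)+\frac1W)$. If $J\subset[-\veps\alpha W,\veps\alpha W]$, then
$$\rho_E(J)\le(1+5\veps)\frac\gamma{2L}\Bigl(\ell(J)+\frac1{\alpha W}\Bigr).$$
\end{lemma}

\begin{proof}
Let $\zeta_i=-EX_i$, $U_n=\zeta_1+\cdots+\zeta_n$ and $\Gamma(J)=\sum_{n=0}^k\dP(U_n\in J)$. By \eqref{eq:real}, $\zeta_i$ has the law of $\zeta=E^2/(E^2-U_N)$. In particular, $\dP(\zeta\ne1)\le p$. Cutting the walk into runs of unit steps gives $\Gamma(J)\le(1+kp)(1+\ell(J))$. Since $P(j)\le Cp/k$ on $\cJ$ and $E^2\le4k$, we deduce that
$$\dP(N\ne0,\,|\zeta|>s)\le Cp^2(1+k/s).$$
Integrating over $s\in[1,k]$, we find $\dE[|\zeta-1|\wedge k]\le2p+Cp^2kL\le C/L$.

Call a time $n$ \emph{regular} if $\sum_{i=n+1}^{n+l}|\zeta_i-1|\le\veps l$ for all $1\le l\le k$. Truncating the summands at $k$ does not change this event. By the maximal ergodic inequality, it fails with probability at most $C/L$. It is also independent of $U_n$. Between two regular times in $[0,k]$, the walk increases by at least $1-\veps$. So at most $1+\ell(J)/(1-\veps)$ regular times in $[0,k]$ have $U_n\in J$. For large $k$, this gives
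\begin{equation}\label{eq:Gamma}
\Gamma(J)\le(1+2\veps)(1+\ell(J)).
\end{equation}

Now $\rho_E(J)=\sum_jw_j\dP(U_{j-1}\in J')$, where $J'=E^2-EJ$ has length $E\ell(J)$. As $w_j\le\gamma/(2\alpha WL)$, \eqref{eq:Gamma} gives the first bound. It also gives the second one when $E\le\alpha W$.

Let $E>\alpha W$ and $J\subset[-\veps\alpha W,\veps\alpha W]$. By \eqref{eq:Gamma}, the indices $j\ge(1-2\veps)E^2$ contribute at most $(1+4\veps)\frac\gamma{2L}(\ell(J)+1/E)$. If $U_{j-1}\in J'$ for a smaller $j$, then $U_{j-1}\ge(1-\veps)E^2>(1+\veps)j$, so the time $0$ is not regular. Such an early visit thus has probability at most $C/L$. By the strong Markov property at the first visit to $J'$ and \eqref{eq:Gamma}, the smaller indices contribute at most $CL^{-2}(\ell(J)+1/W)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:example}}

Like Becker and Oltman \cite{BO}, we look for a contraction of an average of unitary operators. On $L^2(\dR)$, define
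$$\mathcal U\Phi(x)=|x|^{-1}\Phi(-1/x),\qquad\mathcal R\Phi(y)=\int\Phi(y+v)\,\rho_E(dv).$$
The operator $\mathcal U$ is unitary. For $\Phi_0(y)=(1+y^2)^{-1/2}$, we have
$$(\mathcal{RU})^n\Phi_0(y)=\int\frac{\rho_E(dv_1)\cdots\rho_E(dv_n)}{\|M(v_n)\cdots M(v_1)(y,1)^\top\|}\ge Z_n(E)\,\Phi_0(y).$$
So it suffices to show that $\mathcal{RU}$ has spectral radius less than $1$.

Let $\theta=1+\veps$, and let $n_1$ be the largest integer with $\theta^{n_1}\le\veps\alpha W/2$. Partition $\dR$ into the sets
$$\Omega_{-n_1-1}=\{|x|<\theta^{-n_1}\},\qquad\Omega_l=\{\theta^l\le|x|<\theta^{l+1}\}\quad(-n_1\le l<n_1),\qquad\Omega_{n_1}=\{|x|\ge\theta^{n_1}\}.$$
Then $\mathcal U$ maps $L^2(\Omega_l)$ onto $L^2(\Omega_{-l-1})$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:blocks}
\|\IND_{\Omega_l}\mathcal R\IND_{\Omega_{l'}}\|^2\le\sup_{y\in\Omega_l}\rho_E(\Omega_{l'}-y)\,\sup_{x\in\Omega_{l'}}\rho_E(x-\Omega_l).
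\end{equation}
Define $s_l>0$ by
$$s_l^2=(1+5\veps)\frac\gamma{2L}\Bigl(\ell(\Omega_l)+\frac2{\alpha W}\Bigr)\quad(l<n_1),\qquad s_{n_1}^2=C_1\frac WL .$$
If $C_1$ is a large enough constant, the right side of \eqref{eq:blocks} is at most $s_l^2s_{l'}^2$. Indeed, if $l,l'<n_1$, each set in \eqref{eq:blocks} is a union of at most two intervals inside $[-\veps\alpha W,\veps\alpha W]$, and we use the second bound of Lemma \ref{le:anti}. Otherwise we use its first bound and $\rho_E(\dR)\le CW/L$.

Consider the norm $\Phi\mapsto\sum_ls_{-l-1}\|\IND_{\Omega_l}\Phi\|_2$, which is equivalent to the $L^2$ norm. For this norm, $\mathcal{RU}$ has operator norm at most $\sum_ls_ls_{-l-1}$. The two extreme terms of this sum are $O(1/L)$. There are $2n_1\le L/\log(1+\veps)$ other terms. For these, $\ell(\Omega_l)=2\veps\theta^l$, so that
$$\sqrt{\ell(\Omega_l)\,\ell(\Omega_{-l-1})}\le2\veps\qquad\hbox{and}\qquad\sum_{-n_1\le l<n_1}\sqrt{\ell(\Omega_l)/W}=O(1).$$
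Therefore
$$\sum_ls_ls_{-l-1}\le\frac{(1+5\veps)\,\veps}{\log(1+\veps)}\,\gamma+O(1/L).$$
This is less than $1$ if $\veps$ is small and $k$ is large. \qed

\section{Proof of Theorem \ref{th:radius}, Theorem \ref{th:mean} and Corollary \ref{cor}}\label{sec:end}

The upper bounds below are trivial for distributions of mean at most $1$, so we may use the previous sections.

\begin{proof}[Proof of Theorem \ref{th:mean}]
Let $P$ be singular with $\Delta\ge k$. Proposition \ref{prop:sharp} and Lemma \ref{le:crude} give, uniformly in $P$,
$$m(k)=|\omega|+m(\alpha^2k)\le\Bigl(\frac1{1-151\delta}+6\alpha+o(1)\Bigr)\frac{\sqrt k}{\log k}.$$
Taking $\alpha$ and $\delta$ small, we find $k_1\ge8$ such that $m(k)<(1+\veps)\sqrt k/\log k$ whenever $k_1\le k\le\Delta$. If $k_1\le\Delta<k$, the same bound holds because $m(k)=m(\Delta)$ and $\sqrt k/\log k$ increases for $k\ge8$. If $\Delta<k_1$, it holds for large $k$ because $m(k)<k_1$. This proves (i).

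The distribution of Proposition \ref{prop:example} satisfies, uniformly for $\alpha^2k\le s\le k$,
\begin{equation}\label{eq:ms}
m(s)=\frac{\gamma(\sqrt s-\alpha\sqrt k)+o(\sqrt k)}{\log k}.
\end{equation}
We take $s=k$, with $\alpha$ close to $0$ and $\gamma$ close to $1$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:radius}]
The uniform distribution on $\{0,2\}$ produces finite trees, so $\veps_q\le q-1$. For any $P$,
\begin{equation}\label{eq:W1}
q-W_1(P,\delta_q)=\sum_jP(j)\min(j,2q-j)\le\int_q^{2q}\frac{2q}{s^2}\,m(s)\,ds,
\end{equation}
with equality if $P$ is supported on $\{0,\ldots,2q\}$.

Let $P$ be singular. The function $je^{(1-j/q)/2}$ is at least $j$ on $[0,q]$ and increases on $[q,2q]$. Hence it is at least $\min(j,2q-j)$ for all $j\ge0$. If $\Delta\ge q$, Lemma \ref{le:sumrule} with $s=q$ gives $q-W_1(P,\delta_q)\le\sqrt q$. If $\Delta<q$, it gives $q-W_1(P,\delta_q)=m\le\sqrt q$. Thus $\veps_q\ge q-\sqrt q$.

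For the asymptotic formula, note that
$$\int_q^{2q}2q\,s^{-3/2}\,ds=(4-2\sqrt2)\sqrt q .$$
By Theorem \ref{th:mean}(i) and \eqref{eq:W1}, $q-\veps_q\le(4-2\sqrt2+o(1))\sqrt q/\log q$. Conversely, we apply Proposition \ref{prop:example} with $k=2q$ and $\alpha^2<1/2$. By \eqref{eq:ms} and the equality case of \eqref{eq:W1},
$$q-\veps_q\ge\gamma\bigl(4-2\sqrt2-\sqrt2\,\alpha+o(1)\bigr)\frac{\sqrt q}{\log q}.$$
We finally let $\alpha\to0$ and $\gamma\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $P$ be singular. Lemma \ref{le:local}(ii) with $k=q$ and $\alpha=1/2$ bounds $qP(q)$ by an absolute constant when $q\ge k_0$. For smaller $q$, we have $qP(q)\le k_0$.

(ii) Let $\widehat N$ have distribution $\widehat P$, which has finite mean. Suppose that $\widehat P$ is singular. By Lemma \ref{le:crude}, there is an absolute integer $k_2$ with $\dP(\widehat N\ge k_2)\le1/2$. Then
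$$\frac1{\dE N}\ge\dE\frac1{\widehat N+1}\ge\frac1{2k_2}.$$
So $\widehat P$ is non-singular as soon as $\dE N>2k_2$. In that case, \eqref{eq:schur} at the root shows that the spectral measure at the root has an absolutely continuous part with positive probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACAT} R. Abou-Chacra, P. W. Anderson and D. J. Thouless. A selfconsistent theory of localization. {\em J. Phys. C}, 6:1734--1752, 1973.

\bibitem{AL} A. Aggarwal and P. Lopatto. Mobility edge for the Anderson model on the Bethe lattice. arXiv:2503.08949.

\bibitem{ASW} M. Aizenman, R. Sims and S. Warzel. Stability of the absolutely continuous spectrum of random Schr\"odinger operators on tree graphs. {\em Probab. Theory Related Fields}, 136:363--394, 2006.

\bibitem{AW} M. Aizenman and S. Warzel. Resonant delocalization for random Schr\"odinger operators on tree graphs. {\em J. Eur. Math. Soc.}, 15:1167--1222, 2013.

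\bibitem{AWbook} M. Aizenman and S. Warzel. {\em Random Operators}. Graduate Studies in Mathematics 168, AMS, 2015.

\bibitem{And} P. W. Anderson. Absence of diffusion in certain random lattices. {\em Phys. Rev.}, 109:1492--1505, 1958.

\bibitem{AB} A. Arras and C. Bordenave. Existence of absolutely continuous spectrum for Galton-Watson random trees. {\em Comm. Math. Phys.}, 403:495--527, 2023.

\bibitem{Bapst} V. Bapst. The large connectivity limit of the Anderson model on tree graphs. {\em J. Math. Phys.}, 55:092101, 2014.

\bibitem{BO} S. Becker and I. Oltman. Quantum percolation conjecture on regular trees. arXiv:2609.38017.

\bibitem{Bor} C. Bordenave. On quantum percolation in finite regular graphs. {\em Ann. Henri Poincar\'e}, 16:2465--2497, 2015. arXiv:1409.2000.

\bibitem{BLS} C. Bordenave, M. Lelarge and J. Salez. The rank of diluted random graphs. {\em Ann. Probab.}, 39:1097--1121, 2011.

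\bibitem{BCS} E. Bordiga, G. Cipolloni and M. Salvi. Sharp threshold for the emergence of absolutely continuous spectrum in Galton-Watson trees. arXiv:2612.26946.

\bibitem{dGLM} P.-G. de Gennes, P. Lafore and J. P. Millot. Amas accidentels dans les solutions solides d\'esordonn\'ees. {\em J. Phys. Chem. Solids}, 11:105--110, 1959.

\bibitem{Keller} M. Keller. Absolutely continuous spectrum for multi-type Galton Watson trees. {\em Ann. Henri Poincar\'e}, 13:1745--1766, 2012.

\bibitem{KS} R. Killip and B. Simon. Sum rules for Jacobi matrices and their applications to spectral theory. {\em Ann. of Math.}, 158:253--321, 2003.

\bibitem{Klein} A. Klein. Extended states in the Anderson model on the Bethe lattice. {\em Adv. Math.}, 133:163--184, 1998.

\bibitem{Li} J. Li. Fourier decay, renewal theorem and spectral gaps for random walks on split semisimple Lie groups. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 55:1613--1653, 2022. Numbering as in arXiv:1811.06484.

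\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres. Ergodic theory on Galton-Watson trees: speed of random walk and dimension of harmonic measure. {\em Ergodic Theory Dynam. Systems}, 15:593--619, 1995.

\bibitem{MD} J. D. Miller and B. Derrida. Weak-disorder expansion for the Anderson model on a tree. {\em J. Stat. Phys.}, 75:357--388, 1994.

\bibitem{Simon} B. Simon. {\em Trace Ideals and Their Applications}, second edition. Mathematical Surveys and Monographs 120, AMS, 2005.

\end{thebibliography}

\end{document}
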